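\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\irm}{\mathrm{i}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
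\DeclareMathOperator{\Frac}{Frac}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{On the differential transcendence of the generating series\\ of the degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generating series of the degrees of the iterates of a dominant monomial map is either rational or differentially transcendental. This holds on every projective toric variety and in every codimension, with no assumption on the eigenvalues, and it answers a question of Nguyen. More generally, we show that all algebraic relations between such series and their derivatives come from linear ones.
\end{abstract}
\blfootnote{2020 \emph{Mathematics Subject Classification}: 37F10, 14M25, 12H05, 11B37.}
\blfootnote{\emph{Key words and phrases}: Degree sequences, Monomial maps, Differential transcendence, Algebraic independence.}

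\section{Introduction}

The degrees of the iterates of a dominant rational self-map form a sequence of integers whose exponential growth rate, the dynamical degree, is a birational invariant~\cite{DS,Truong,Dang}. For monomial maps this growth rate is given by a simple formula, but the sequence itself need not satisfy a linear recurrence. One may then hope for a weaker structure, in the form of a functional equation for its generating series. The purpose of this paper is to show that an algebraic differential equation is never available unless the series is rational.

Our setting is that of~\cite{Nguyen}. We consider a projective toric variety $X(\Sigma)$ of dimension $d\geq2$ over an algebraically closed field, an ample Cartier divisor $D$ on it, and the monomial map $\varphi\colon X(\Sigma)\dashrightarrow X(\Sigma)$ defined by a matrix $A\in M_d(\Z)$ with $\det A\neq0$. For $0\leq k\leq d$ we put $\deg_{D,k}(\varphi^n)=((\varphi^n)^*D^k\cdot D^{d-k})$ and
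$$\Delta_{k,\varphi,D}(z)\coloneqq\sum_{n\geq0}\deg_{D,k}(\varphi^n)z^n.$$
If the eigenvalues of $A$ are numbered so that $|\mu_1|\geq\dots\geq|\mu_d|$, the radius of convergence of this series is the inverse of the dynamical degree $\lambda_k=|\mu_1\cdots\mu_k|$, see~\cite{FW,Lin}. We want to locate $\Delta_{k,\varphi,D}$ in the chain
$$\mathrm{Rat}\subset\mathrm{Alg}\subset\mathrm{Hol}\subset\mathrm{DiA}\subset\C[[z]]$$
of rational, algebraic, holonomic and differentially algebraic series. A series outside $\mathrm{DiA}$ is \emph{differentially transcendental}: its derivatives of all orders $j\geq0$ are algebraically independent over $\C(z)$.

After Favre's examples of monomial maps without a stable model~\cite{Favre}, degree sequences with no linear recurrence were found by Hasselblatt--Propp~\cite{HP}, Bedford--Kim~\cite{BK} and Lin--Wulcan~\cite{LW}. The closest result to ours is due to Nguyen~\cite[Theorem~A]{Nguyen}. It assumes that $1\leq k\leq d-1$ and
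\begin{equation}\label{eq:N}
|\mu_{k-1}|>|\mu_k|=|\mu_{k+1}|>|\mu_{k+2}|,\qquad \mu_{k+1}=\overline{\mu_k},\qquad \mu_{k+1}/\mu_k\text{ is not a root of unity},
\end{equation}
inequalities involving $\mu_0$ or $\mu_{d+1}$ being void. The conclusion is that the circle $|z|=\lambda_k^{-1}$ is a natural boundary of $\Delta_{k,\varphi,D}$, so that $\Delta_{k,\varphi,D}\notin\mathrm{Hol}$. For general rational maps, the meromorphic continuation of the series has since been studied by Hu~\cite{Hu}. Nguyen asks in~\cite[Remark~1.1]{Nguyen} whether the series is differentially transcendental under~\eqref{eq:N}, and leaves this open even for surfaces. Our main theorem gives a positive answer, and it applies to all monomial maps.

\begin{maintheorem}\label{thm:A}
For every dominant monomial self-map $\varphi$ of a projective toric variety of dimension $d$, every ample Cartier divisor $D$ and every $0\leq k\leq d$, the series $\Delta=\Delta_{k,\varphi,D}$ is either rational or differentially transcendental.

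More precisely, suppose that $\Delta$ is not rational, as is the case under~\eqref{eq:N}. Let $c_1,\dots,c_s\in\C^*$ be such that no quotient $c_i/c_{i'}$ with $i\neq i'$ is a root of unity. Then the series
$$\Delta^{(j)}(c_iz),\qquad 1\leq i\leq s,\quad j\geq0,$$
are algebraically independent over $\C(z)$.
\end{maintheorem}

\begin{remark}
The natural boundary in~\cite{Nguyen} comes from a summable series of simple poles which are dense in the circle. This feature does not imply differential transcendence. It is shared by $\sum_{e\geq1}e^{-3}z^e/(1-z^e)$, which lies in $\mathrm{DiA}$ because $(z\,\drm/\drm z)^3$ maps it to $(E_4-1)/240$, where $E_4$ is the Eisenstein series. The usual proofs of differential transcendence start from a difference equation with rational coefficients, as in~\cite{ADH} or in Mahler's method~\cite{Nishioka}. The second part of Theorem~\ref{thm:A} shows that an irrational $\Delta$ satisfies no $q$-difference equation over $\C(z)$ when $q$ is not a root of unity.
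\end{remark}

\begin{remark}
The series $\zeta(z)=\exp\bigl(\sum_{n\geq1}\deg_{D,k}(\varphi^n)z^n/n\bigr)$ satisfies $z\zeta'/\zeta=\Delta-(D^d)$. It is thus differentially transcendental as soon as $\Delta$ is not rational.
\end{remark}

We deduce Theorem~\ref{thm:A} from a statement about several series at once. A \emph{power sum} is a function $u(n)=\sum_jP_j(n)\chi_j^n$ of $n\in\Z$, where the $P_j$ are finitely many non-zero polynomials and the \emph{roots} $\chi_j\in\C^*$ are distinct. We call it \emph{algebraic} if $\chi_j\in\Qb$ and $P_j\in\Qb[n]$ for all $j$, and \emph{real} if its values are real. Let $\cS$ be the $\Qb$-vector space spanned by $\Qb[z]$ and the series
\begin{equation}\label{eq:gen}
\sum_{n\geq0}u(n)\sgn(v(n))z^n,
\end{equation}
where $u$ and $v$ are algebraic power sums and $v$ is real. We shall see that $\cS$ contains all the series $\Delta_{k,\varphi,D}$ and all their derivatives.

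\begin{maintheorem}\label{thm:B}
Let $y_1,\dots,y_m\in\cS$. If $1,y_1,\dots,y_m$ are linearly independent over $\C(z)$, then $y_1,\dots,y_m$ are algebraically independent over $\C(z)$.
\end{maintheorem}

\begin{remark}
We prove the conclusion of Theorem~\ref{thm:A} for every element of $\cS$. Together with~\cite[Lemma~4.7]{BGW}, this shows that for a real algebraic power sum $u$, the series $\sum|u(n)|z^n$ is differentially algebraic if and only if the sign of $u(n)$ is ultimately periodic. We do not address the problem of deciding which alternative of Theorem~\ref{thm:A} holds for a given matrix. For surfaces this is done in~\cite[Theorem~D]{Nguyen}.
\end{remark}

Let us outline the proof of Theorem~\ref{thm:B}. After rescaling, the coefficients of the $y_i$ are governed by piecewise polynomial functions on a compact torus, evaluated along a dense orbit $(q^n)$. Jordan blocks add a correction supported on a sparse set. If $p$ is a polynomial vanishing on the walls between the pieces, then multiplying the $n$-th coefficient by $p(q^n)$ is a $q$-difference operator $T$ with constant coefficients, and $T^Ky_i$ behaves better and better near the unit circle as $K$ grows. The key point is algebraic: a minimal relation between the $y_i$ forces them to be algebraic over any rotation-invariant ring containing the $T^Ky_i$ and the coefficients of the relation. Taking for this ring the functions with tangential boundary limits, we find that there are no walls. Taking functions that are smooth up to the boundary, we find that the sparse corrections decay rapidly. An asymptotic study of their coefficients then gives a contradiction.

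Several of these tools have antecedents. The algebraic step is a version, for several commuting dilations, of the Kolchin--Ostrowski theorem (see~\cite[Section~3]{HS} for its difference form), and it uses differentials in the manner of Ax~\cite{Ax}. The passage from Fourier series to partial fractions is taken from~\cite{Nguyen}. Tangential approach regions are classical, see~\cite{NRS}. For the sparse part we use right limits as in~\cite{BS}, and a weighted convolution estimate of the kind found in~\cite{CNW}.

Theorem~\ref{thm:A} also applies to the maps with transcendental dynamical degree of Bell, Diller and Jonsson~\cite{BDJ}. These are defined in characteristic different from $2$ as compositions $f_\mu=g\circ\varphi_\mu$. Here $g$ is an explicit quadratic involution of $\mathbb P^2$, and $\varphi_\mu$ is the monomial map given by multiplication by a Gaussian integer $\mu\neq0$ on $\Z[\irm]\cong\Z^2$.

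\begin{maincorollary}\label{cor:C}
If $\arg\mu\notin2\pi\mathbb Q$, then $\sum_{n\geq0}\deg(f_\mu^n)z^n$ is differentially transcendental.
\end{maincorollary}

Under~\eqref{eq:N}, the series attached to the iterates of $\varphi$ are algebraically independent by the proof of~\cite[Corollary~C]{Nguyen}. Theorem~\ref{thm:B} allows us to include their derivatives.

\begin{maincorollary}\label{cor:D}
If~\eqref{eq:N} holds, then the series $\Delta^{(j)}_{k,\varphi^\ell,D}$, for $\ell\geq1$ and $j\geq0$, are algebraically independent over $\C(z)$.
\end{maincorollary}

Section~\ref{sec:toric} recalls facts on power sums and shows that $\Delta_{k,\varphi,D}\in\cS$. Section~\ref{sec:aux} contains the algebraic and analytic tools. We prove Theorem~\ref{thm:B} in Section~\ref{sec:B}, and the other statements in Section~\ref{sec:A}.

\subsection*{Notations}

We regard $\Qb$ as a subfield of $\C$, and set $\F=\Qb((z))$, $\delta=z\,\drm/\drm z$ and $\sgn0=0$. The open unit disk is $\mathbb D$ and its boundary is $\mathbb S^1$. Tori carry their Haar probability measure. For $\nu\in\Z^r$ we put $\jb\nu=1+\max|\nu_j|$. For elements of $\F$, linear or algebraic dependence over $\C(z)$ is equivalent to the same property over $\Qb(z)$, as one sees by applying a suitable $\Qb$-linear form $\C\to\Qb$ to the coefficients of a relation.

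\section{Power sums and toric geometry}\label{sec:toric}

\subsection{Power sums}

A power sum is \emph{non-degenerate} if no quotient of two distinct roots is a root of unity. We use three classical results.

\begin{theorem}[Skolem--Mahler--Lech~\cite{Lech}]\label{thm:SML}
The set of integers $n\geq0$ at which a power sum vanishes is ultimately periodic. A non-zero non-degenerate power sum has finitely many zeros in $\Z$.
\end{theorem}

\begin{theorem}[Evertse, van der Poorten--Schlickewei]\label{thm:growth}
Let $u$ be a non-zero non-degenerate algebraic power sum whose roots have modulus $1$, and let $0<\rho<1$. Then $|u(n)|\geq\rho^n$ for all large $n$.
\end{theorem}

This is the theorem in~\cite[Appendix]{FH}, applied to $b^nu(n)$ for an integer $b\geq2$ that makes all the roots algebraic integers.

\begin{theorem}[Baker, see~\cite{BW}]\label{thm:Baker}
Given $\alpha_1,\dots,\alpha_r\in\Qb^*$, there are $c,B>0$ such that, for every $\nu\in\Z^r$, the number $|\alpha_1^{\nu_1}\cdots\alpha_r^{\nu_r}-1|$ is either zero or at least $c\jb\nu^{-B}$.
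\end{theorem}

It is clear from the definition that $\cS$ is stable under multiplication by $z$, under differentiation, and under the substitutions $z\mapsto cz$ with $c\in\Qb^*$.

\subsection{Degree sequences}

We may take $D$ invariant under the torus. It then corresponds to a $d$-dimensional lattice polytope $P_D\subset\mathbb R^d$, and the degrees are mixed volumes~\cite[Proposition~4.1]{FW}:
\begin{equation}\label{eq:mixed}
\deg_{D,k}(\varphi^n)=d!\vol(A^nP_D[k],P_D[d-k]).
\end{equation}
In~\cite{LW,Nguyen} these numbers are computed with mixed subdivisions. We need to know how the subdivision depends on $n$, so we argue directly.

\begin{proposition}\label{prop:inS}
The series $\Delta_{k,\varphi,D}$ belongs to $\cS$.
\end{proposition}

\begin{proof}
For $t\geq0$, the volume of $tA^nP_D+P_D$ is a polynomial in $t$ of degree $d$, whose coefficient of $t^k$ is $\binom dk\vol(A^nP_D[k],P_D[d-k])$. By~\eqref{eq:mixed} and interpolation, it suffices to treat the sequence of these volumes for a fixed $t\in\{0,\dots,d\}$. The polytope $tA^nP_D+P_D$ is the convex hull of the points $tA^nv+v'$, where $v,v'$ are vertices of $P_D$. Let $e$ be the number of pairs $(v,v')$. As $\det A\neq0$, the coordinates of these points are real algebraic power sums in $n$.

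For a collection $\mathcal T$ of $(d+1)$-element subsets of $\{1,\dots,e\}$, let $Y_{\mathcal T}\subset(\mathbb R^d)^e$ be the set of configurations for which the simplices indexed by $\mathcal T$ have disjoint interiors and cover the convex hull. By the Tarski--Seidenberg theorem, $Y_{\mathcal T}$ is a Boolean combination of sets $\{H>0\}$, where the $H$ are polynomials over $\mathbb Q$. Every configuration with $d$-dimensional convex hull lies in one of the finitely many $Y_{\mathcal T}$, and we make these sets disjoint by taking differences. On $Y_{\mathcal T}$, the volume of the convex hull is a sum of terms $|H|=H\sgn H$, where $d!H$ is a determinant.

Now $\mathbf 1_{\{H>0\}}=(\sgn H+\sgn H^2)/2$ and $\sgn H\cdot\sgn H'=\sgn(HH')$. Hence, on all such configurations, the volume is given by one finite sum of functions $H\sgn H'$, with $H,H'$ polynomials over $\mathbb Q$. Substituting our power sums gives the result.
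\end{proof}

\section{Some auxiliary results}\label{sec:aux}

In this section we fix $r\geq1$ and multiplicatively independent algebraic numbers $q_1,\dots,q_r$ of modulus $1$. We set $\T=(\mathbb S^1)^r$ and
$$q^n=(q_1^n,\dots,q_r^n)\in\T,\qquad\gamma_\nu=q_1^{\nu_1}\cdots q_r^{\nu_r},\qquad\Gamma=\{\gamma_\nu:\nu\in\Z^r\}.$$
The torsion-free group $\Gamma$ acts on $\F$ and on $\C((z))$ by $\sigma_\gamma f(z)=f(\gamma z)$. We also fix a non-zero Laurent polynomial $p=\sum_\nu p_\nu x^\nu\in\Qb[x_1^{\pm1},\dots,x_r^{\pm1}]$. The operator $T_p=\sum_\nu p_\nu\sigma_{\gamma_\nu}$ satisfies $T_p^K=T_{p^K}$ and
$$T_p\Bigl(\sum_na_nz^n\Bigr)=\sum_np(q^n)a_nz^n.$$

\subsection{Linear $q$-difference operators}

\begin{proposition}\label{prop:key}
Let $V$ be an $\F$-vector space on which $\Gamma$ acts by additive maps satisfying $\sigma_\gamma(f\omega)=\sigma_\gamma(f)\sigma_\gamma(\omega)$. Let $\omega_1,\dots,\omega_m\in V$ be annihilated by $T_p$. Suppose that $\sum_ib_i\omega_i=0$, where $b_1,\dots,b_m\in\F$ are linearly independent over $\Qb(z)$. Then $\omega_1=\dots=\omega_m=0$.
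\end{proposition}

\begin{proof}
Write $T_p=\sum_{j=0}^sc_j\sigma_{\beta_j}$ with $c_j\in\Qb^*$ and distinct $\beta_j\in\Gamma$. The graded ring $R=\Qb[X_0,\dots,X_s]=\bigoplus_eR_e$ acts on $V$, with $X_j$ acting as $\sigma_{\beta_j}$. Let $\tau$ be the automorphism $X_j\mapsto\beta_jX_j$ of $R$, and put
$$\ell_n=\sum_jc_j\beta_j^nX_j=\tau^n\ell_0.$$
Thus $\ell_0\omega_i=0$ for all $i$. Consider the $\F$-linear map
$$\Phi_e\colon R_e^m((z))=\F\otimes_{\Qb}R_e^m\longrightarrow V,\qquad f\otimes(\psi_1,\dots,\psi_m)\longmapsto f\cdot\sum_i\psi_i\omega_i,$$
and call the elements of its kernel \emph{relations of degree $e$}. For instance, $b=(b_1,\dots,b_m)$ is a relation of degree $0$. If $\sum_n\varrho_nz^n$ is a relation and $\phi\in R$ is homogeneous, then
\begin{equation}\label{eq:twist}
\sum_n(\tau^n\phi)\varrho_nz^n\quad\text{is a relation.}
\end{equation}
For $\phi=X_j$ this follows by applying $\sigma_{\beta_j}$, and the general case follows by taking products and linear combinations. Let $N_e\subset R_e^m$ be the space of constant terms of the relations lying in $R_e^m[[z]]$. By~\eqref{eq:twist}, $N=\bigoplus_eN_e$ is an $R$-submodule of $R^m$. We will show that $N_e=R_e^m$ for large $e$.

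Fix $K\geq0$. We claim that the map $\Qb[z^{\pm1}]\to(\Qb^m)^{K+1}$ which sends $c$ to the coefficients of $z^{-K},\dots,z^0$ in $cb$ is onto. Otherwise there are $a_{it}\in\Qb$, not all zero, such that $z^n\sum_i\sum_{t=0}^Ka_{it}z^tb_i$ has zero constant term for all $n\in\Z$. The double sum then vanishes, against the independence of the $b_i$.

Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\Qb^m$. By the claim, there is $K'>K$ such that for each $i$ we have a relation of degree $0$ of the form
$$\sum_{K<t\leq K'}\varrho_{-t}z^{-t}+\mathbf e_i+\sum_{n>0}\varrho_nz^n.$$
Apply~\eqref{eq:twist} to it with $\phi_K=\prod_{K<t\leq K'}\ell_t$. For $K<t\leq K'$, the polynomial $\tau^{-t}\phi_K$ is divisible by $\ell_0$. So each term of negative order is itself a relation, and may be removed. We obtain $\phi_K\mathbf e_i\in N$ for all $i$ and $K$.

If $\xi\in\Qb^{s+1}\setminus\{0\}$, then $t\mapsto\ell_t(\xi)$ is a non-zero non-degenerate power sum. Theorem~\ref{thm:SML} gives $\phi_K(\xi)\neq0$ for large $K$. Thus the forms $\phi_K$ have no common non-trivial zero, and by the Nullstellensatz the ideal they generate contains $R_e$ for some $e$. Hence $N_e=R_e^m$. Relations whose constant terms form a basis of $R_e^m$ form an $\F$-basis of $R_e^m((z))$. Therefore $\Phi_e=0$. In particular $\sigma_{\beta_0}^e\omega_i=0$, and $\omega_i=0$.
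\end{proof}

\subsection{Piecewise polynomial functions}

A bounded function $g\colon\T\to\C$ is \emph{piecewise polynomial} (with respect to $p$) if there is a finite set of Laurent polynomials such that, near each point of $\T$ where $p\neq0$, the function $g$ agrees with one of them. This polynomial is unique, and we call it the \emph{piece} of $g$ at the point. It is locally constant on $\{p\neq0\}$.

\begin{lemma}\label{lem:smooth}
If $g$ is piecewise polynomial and $K\geq1$, then $G=p^Kg$ is of class $C^{K-1}$. In particular its Fourier coefficients satisfy $\widehat G(\nu)=O(\jb\nu^{1-K})$.
\end{lemma}

\begin{proof}
The case $K=1$ is clear. If $K\geq2$, then $G$ is differentiable at the zeros of $p$, with zero derivative. Hence each partial derivative is $p^{K-1}g_1$, where $g_1$ equals $Kg\,\partial p+p\,\partial g$ on $\{p\neq0\}$ and $0$ elsewhere. Since $g_1$ is piecewise polynomial, we conclude by induction.
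\end{proof}

We now look for a lower bound. The first task is to find a point on a wall whose orbit stays away from the walls.

\begin{lemma}\label{lem:point}
Let $G$ be continuous and piecewise polynomial, with at least two pieces. After renumbering the coordinates, there are $\xi\in\T$ and integers $n_0,B_1\geq1$ with the following properties, where $\xi(t)=(e^{\irm t}\xi_1,\xi_2,\dots,\xi_r)$ and $G_n(t)=G(q^n\xi(t))$.
\begin{enumerate}
\item For each $n\in\Z$, there are trigonometric polynomials $G_n^+$ and $G_n^-$ that agree with $G_n$ for small $t\geq0$ and small $t\leq0$ respectively. Moreover $G_0^+\neq G_0^-$.
\item We have $|p(q^n\xi)|\geq|n|^{-B_1}$ whenever $|n|>n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subset\{p\neq0\}$ be the open set where $G$ has a given piece. The function $\mathbf 1_U$ is not almost everywhere constant, so it has a non-zero Fourier coefficient at some $\nu\neq0$, say with $\nu_1\neq0$. By Fubini's theorem, there is a set of positive measure of points $x'\in(\mathbb S^1)^{r-1}$ such that $\mathbf 1_U$ is not almost everywhere constant on the circle $\mathbb S^1\times\{x'\}$. (If $r=1$, there is just one $x'$.) Discarding a null set, we may assume that no $p(q^nx)$, $n\in\Z$, and no difference of two distinct pieces vanishes identically on this circle. For each remaining $x'$, some zero $\xi=(\xi_1,x')$ of $p$ separates two arcs with different pieces, and this $\xi$ satisfies~(1). We show that it satisfies~(2) for almost every $x'$.

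Multiplying $p$ by a monomial, we may assume that it is a polynomial divisible by no variable. It has positive degree in $x_1$. For $u=(u_1,\dots,u_r)$, write $ux=(u_1x_1,\dots,u_rx_r)$ and consider the resultant
$$\mathrm{Res}_{x_1}(p(x),p(ux))=H(u,x')=\sum_\alpha H_\alpha(u)x'^\alpha.$$
Suppose that all the $H_\alpha$ vanish at $u\in(\Qb^*)^r$. Then $p(x)$ and $p(ux)$ have a common factor, so $p'(ux)$ is proportional to $p''(x)$ for two irreducible factors $p',p''$ of $p$. As $p'$ is not a monomial, we can compare two of its coefficients. This gives $u^\nu=\beta$ for a pair $(\nu,\beta)$ in a finite subset of $(\Z^r\setminus\{0\})\times\Qb^*$ depending only on $p$. By the Nullstellensatz, a power of $\prod(u^\nu-\beta)$ lies in the ideal of $\Qb[u^{\pm1}]$ generated by the $H_\alpha$. At $u=q^n$ the factors are $\gamma_\nu^n-\beta$, and they are non-zero for large $|n|$. By Theorem~\ref{thm:Baker}, there is $C$ such that
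\begin{equation}\label{eq:res}
\max_\alpha|H_\alpha(q^n)|\geq|n|^{-C}\quad\text{for large }|n|.
\end{equation}

Let $Q$ be a polynomial in $x'$ of bounded degree, and let $\|Q\|$ be the largest modulus of its coefficients. The subset of $(\mathbb S^1)^{r-1}$ where $|Q|<\varepsilon\|Q\|$ has measure $O(\varepsilon^c)$, where $c>0$ and the implied constant depend only on $r$ and the degree bound. Indeed, in one variable and degree $e$, factoring $Q$ shows that this set lies within $O(\varepsilon^{1/e})$ of the roots. In general, expand $Q$ in the last variable, apply the induction hypothesis with $\sqrt\varepsilon$ to the coefficient of largest norm, and then apply the one-variable case with $\sqrt\varepsilon$.

We use this with $Q=H(q^n,\cdot)$ and $\varepsilon=|n|^{-2/c}$. By~\eqref{eq:res} and the Borel--Cantelli lemma, almost every $x'$ satisfies $|H(q^n,x')|\geq|n|^{-C-2/c}$ for large $|n|$. Finally, $H$ lies in the ideal of $\Qb[u,x]$ generated by $p(x)$ and $p(ux)$. Since $p(\xi)=0$, we have $H(q^n,x')=O(|p(q^n\xi)|)$, and~(2) follows.
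\end{proof}

\begin{proposition}\label{prop:fourier}
Let $G$ be as in Lemma~\ref{lem:point}, and assume that $\sum_\nu|\widehat G(\nu)|<\infty$. There is an integer $N\geq1$ such that, for all but finitely many $\zeta\in\mathbb S^1$,
$$S(\zeta,\eta)\coloneqq\sum_{|\gamma_\nu-\zeta|\leq\eta}|\widehat G(\nu)|\geq\eta^N\quad\text{for all sufficiently small }\eta>0.$$
\end{proposition}

\begin{proof}
We keep the notation of Lemma~\ref{lem:point}. Let $e$ be the least order of vanishing at $0$ of the functions $G_n^+-G_n^-$ with $|n|\leq n_0$. It is finite by~(1). Write $G_n^+(t)-G_n^-(t)=J_nt^e+O(t^{e+1})$. The Laurent polynomial $J(\omega)=\sum_{|n|\leq n_0}J_n\omega^{-n}$ is non-zero, and we take $\zeta\in\mathbb S^1$ with $J(\zeta)\neq0$.

Fix a non-zero smooth function $\Psi\colon\mathbb R\to[0,1]$ supported in $[-1,1]$. Define $\psi(\omega)=\sum_n\psi_n\omega^n$ on $\mathbb S^1$ by $\psi(\zeta e^{\irm s})=\Psi(s/\eta)$ for $|s|\leq\pi$. Then $\psi_n=O(\eta(1+\eta|n|)^{-M})$ for every $M$. Expanding $G$ in its Fourier series gives
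\begin{equation}\label{eq:loc}
\Bigl|\sum_{n\in\Z}\psi_nG_n(t)\Bigr|=\Bigl|\sum_\nu\psi(\gamma_\nu)\widehat G(\nu)\xi(t)^\nu\Bigr|\leq S(\zeta,\eta)\quad\text{for all }t.
\end{equation}
Put $h=\eta^{2B_1+2}$, and consider the finite difference of order $e+1$
$$\nabla f=\sum_{j=0}^{e+1}(-1)^j\binom{e+1}jf((1-j)h),$$
whose only positive node is $h$. For small $\eta$ we estimate $\nabla G_n$ in three ranges.
\begin{itemize}
\item If $|n|\leq n_0$, then $\nabla G_n=\nabla G_n^-+G_n^+(h)-G_n^-(h)=J_nh^e+O(h^{e+1})$.
\item If $n_0<|n|\leq\eta^{-2}$, then $|p(q^n\xi)|\geq\eta^{2B_1}$, so $p(q^n\xi(t))\neq0$ on $[-eh,h]$. On this interval $G_n$ is given by a single piece, whence $\nabla G_n=O(h^{e+1})$ uniformly in $n$.
\item If $|n|>\eta^{-2}$, then $\nabla G_n=O(1)$, and the sum of the $|\psi_n|$ over this range is $O(\eta^M)$ for every $M$.
\end{itemize}
Since $\sum_n|\psi_n|=O(1)$, we deduce from~\eqref{eq:loc} that
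$$h^e\Bigl|\sum_{|n|\leq n_0}\psi_nJ_n\Bigr|\leq2^{e+1}S(\zeta,\eta)+O(h^{e+1}).$$
The sum on the left is $\int_{\mathbb S^1}\psi J$, which is asymptotic to a positive constant times $\eta J(\zeta)$. As $h=o(\eta)$, the proposition holds with $N=(2B_1+2)e+2$.
\end{proof}

\subsection{Tangential limits}

For an integer $\kappa\geq2$ and $\zeta\in\mathbb S^1$, let
$$\Omega_\kappa(\zeta)=\{z\in\mathbb D:|z-\zeta|^\kappa\leq1-|z|\}.$$
The closure of this region meets $\mathbb S^1$ only at $\zeta$, and near $\zeta$ the region contains every non-tangential angle. Let $\cH_\kappa\subset\C[[z]]$ be the ring of holomorphic functions on $\mathbb D$ that have, for almost every $\zeta$, a finite limit as $z\to\zeta$ within $\Omega_\kappa(\zeta)$. It is stable under rotations.

\begin{lemma}\label{lem:bounded}
A holomorphic function $w$ on $\mathbb D$ which is algebraic over $\Frac\cH_\kappa$ is bounded on $\Omega_\kappa(\zeta)$ for almost every $\zeta$.
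\end{lemma}

\begin{proof}
By Privalov's uniqueness theorem~\cite[Chapter~III]{Koosis}, a non-zero holomorphic function on $\mathbb D$ cannot have non-tangential limit $0$ on a set of positive measure. Take a non-trivial polynomial equation for $w$ over $\cH_\kappa$. At almost every $\zeta$, its coefficients have finite limits within $\Omega_\kappa(\zeta)$, and the limit of the leading one is not zero. Its roots are therefore bounded near $\zeta$ in $\Omega_\kappa(\zeta)$. The rest of $\Omega_\kappa(\zeta)$ is relatively compact in $\mathbb D$.
\end{proof}

If $G$ is continuous on $\T$ with summable Fourier coefficients and $l\geq0$, we set
\begin{equation}\label{eq:partial}
F_l[G](z)\coloneqq\sum_{n\geq0}\binom{n+l}lG(q^n)z^n=\sum_{\nu\in\Z^r}\frac{\widehat G(\nu)}{(1-\gamma_\nu z)^{l+1}},\qquad z\in\mathbb D.
\end{equation}

\begin{proposition}\label{prop:tangential}
Let $g$ be piecewise polynomial and let $l\geq0$.
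\begin{enumerate}
\item For every $\kappa$, we have $F_l[p^Kg]\in\cH_\kappa$ for all large $K$.
\item Suppose that $g$ has at least two pieces. For every large $K$, there is $\kappa$ such that no series $w=F_l[p^Kg]+\sum_{n\geq0}a_nz^n$ with $a_n=O((n+1)^{l-1})$ is algebraic over $\Frac\cH_\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the Borel--Cantelli lemma, for almost every $\zeta$ there is $c>0$ such that $|\zeta-\gamma_\nu^{-1}|\geq c\jb\nu^{-r-1}$ for all $\nu$. Let $z\in\Omega_\kappa(\zeta)$ and $\varepsilon=|1-\gamma_\nu z|\leq2$. Then $1-|z|\leq\varepsilon$, so $|\zeta-\gamma_\nu^{-1}|\leq\varepsilon^{1/\kappa}+\varepsilon\leq3\varepsilon^{1/\kappa}$. Thus $|1-\gamma_\nu z|^{-1}=O(\jb\nu^{(r+1)\kappa})$ on $\Omega_\kappa(\zeta)$. By Lemma~\ref{lem:smooth}, the last series in~\eqref{eq:partial} converges uniformly on $\Omega_\kappa(\zeta)$ once $K>(r+1)(\kappa(l+1)+1)$. Each of its terms has a finite limit at $\zeta$.

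(2) By Theorem~\ref{thm:Baker}, there is $B$ with $|1-\gamma_\nu|^{-1}=O(\jb\nu^B)$ for $\nu\neq0$. Let $K\geq B+2r+3$ and $G=p^Kg$. Then $G$ has at least two pieces, and
\begin{equation}\label{eq:decay}
\widehat G(\nu)=O(\jb\nu^{-B-2r-2}).
\end{equation}
Take $N$ from Proposition~\ref{prop:fourier} and put $\kappa=4N+4$. By Lemma~\ref{lem:bounded}, it suffices to show that $w$ is bounded on $\Omega_\kappa(\zeta)$ for only finitely many $\zeta$.

Let $0<t\leq1/2$ and $z=(1-t)\gamma_\nu^{-1}$. We have $\sum a_nz^n=O(t^{-l-1/2})$. For $\nu'\neq\nu$, the number $|1-\gamma_{\nu'}z|$ is at least $t$ and at least $|1-\gamma_{\nu'-\nu}|/2$, so
$$\Bigl|\frac t{1-\gamma_{\nu'}z}\Bigr|^{l+1}\leq\Bigl|\frac t{1-\gamma_{\nu'}z}\Bigr|=O(t\jb\nu^B\jb{\nu'}^B).$$
From~\eqref{eq:partial} and~\eqref{eq:decay} we get, uniformly in $t$ and $\nu$,
$$t^{l+1}w(z)=\widehat G(\nu)+O(t^{1/2}\jb\nu^B).$$
Now assume that $w$ is bounded on $\Omega_\kappa(\zeta)$. Let $\eta$ be so small that $t=(2\eta)^\kappa\leq\eta$. If $|\gamma_\nu-\overline\zeta|\leq\eta$, then $|z-\zeta|\leq2\eta$, so $z\in\Omega_\kappa(\zeta)$ and $\widehat G(\nu)=O(t^{1/2}\jb\nu^B)$. The geometric mean of this bound and~\eqref{eq:decay} is $O(t^{1/4}\jb\nu^{-r-1})$. Summing over $\nu$ gives $S(\overline\zeta,\eta)=O(\eta^{N+1})$. Hence $\overline\zeta$ is one of the finitely many exceptions in Proposition~\ref{prop:fourier}.
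\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\subsection{The case of the unit circle}

Let $\Gamma$ be as in Section~\ref{sec:aux}. We denote by $\cS_\Gamma$ the subspace of $\cS$ spanned by $\Qb[z]$ and the series~\eqref{eq:gen} for which the roots of $u$ lie in $\Gamma$ and the roots of $v$ lie in $\mathbb R_{>0}\Gamma$. It is a $\Qb[z]$-module, and its elements converge in $\mathbb D$. Let $\cO\subset\Qb[[z]]$ be the ring of series with radius of convergence greater than $1$.

\begin{proposition}\label{prop:unit}
Let $y_1,\dots,y_m\in\cS_\Gamma$ be such that $1,y_1,\dots,y_m$ are linearly independent over $\Qb(z)$. Then $y_1,\dots,y_m$ are algebraically independent over $\Frac\cO$.
\end{proposition}

We argue by contradiction, and fix a counterexample $y_i=\sum_ny_{i,n}z^n$ with $m\geq1$ minimal. There are four steps.
\begin{itemize}
\item Step 1: We split the coefficients into a piecewise polynomial part and a sparse part, and apply Proposition~\ref{prop:key} to a minimal relation.
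\item Step 2: We show that the piecewise polynomial part vanishes.
\item Step 3: We show that the sparse part decays faster than any power of $n$.
\item Step 4: We differentiate the relation and reach a contradiction.
\end{itemize}

\medskip
\noindent\emph{Step 1}: Let $v\neq0$ be one of the finitely many real power sums used to write the $y_i$. Isolating its dominant terms, we have
$$v(n)=\Lambda^nn^e\bigl(p_v(q^n)+O(1/n)\bigr)\qquad(n\to+\infty),$$
where $\Lambda>0$ and $p_v$ is a non-zero Laurent polynomial over $\Qb$. By Kronecker's theorem, every point of $\T$ is a limit point of $(q^n)_{n\geq0}$, so $p_v$ is real on $\T$. Moreover, $\sgn v(n)$ can differ from $\sgn p_v(q^n)$ only when $p_v(q^n)=O(1/n)$. Let $p$ be the product of the $p_v$, and let $T=T_p$.

Every power sum with roots in $\Gamma$ is a linear combination of the $\binom{n+l}l\gamma_\nu^n$. Hence there are $L\geq0$ and $C>0$ such that
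\begin{equation}\label{eq:split}
y_{i,n}=\sum_{l=0}^L\binom{n+l}lg_{i,l}(q^n)+s_{i,n},
\end{equation}
where the $g_{i,l}$ are piecewise polynomial with pieces defined over $\Qb$, where $s_{i,n}=O((n+1)^L)$, and where $s_{i,n}=0$ unless $n$ belongs to
$$E=\{n\geq0:|p(q^n)|\leq C/(n+1)\}.$$
If $g_{i,l}$ has a single piece $\pi$, we subtract from $y_i$ the rational function $F_l[\pi]\in\cS_\Gamma$. This gives another minimal counterexample. The function $g_{i,l}-\pi$ vanishes where $p\neq0$, so its contribution can be put in $s_{i,n}$. We may thus assume that each $g_{i,l}$ is zero or has at least two pieces.

Let $P\in\cO[Y_1,\dots,Y_m]$ be a non-zero polynomial of least total degree vanishing at $y=(y_1,\dots,y_m)$, and set $b_i=(\partial P/\partial Y_i)(y)\in\Qb[[z]]$.

\begin{lemma}\label{lem:b}
The series $b_1,\dots,b_m$ are linearly independent over $\Qb(z)$.
\end{lemma}

\begin{proof}
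Suppose that $\sum c_ib_i=0$ with $c_i\in\Qb[z]$ and, say, $c_m\neq0$. By minimality of the degree, the polynomial $\sum c_i\,\partial P/\partial Y_i$ is zero. So $P$ is invariant under translations in the direction $(c_1,\dots,c_m)$, and
$$P(Y)=P\Bigl(Y_1-\frac{c_1}{c_m}Y_m,\dots,Y_{m-1}-\frac{c_{m-1}}{c_m}Y_m,0\Bigr).$$
If $m=1$, then $P$ is a non-zero constant, which is impossible. Otherwise the $m-1$ series $c_my_i-c_iy_m\in\cS_\Gamma$ form a smaller counterexample.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $\cH\subset\C[[z]]$ be a $\Gamma$-stable ring that contains $\cO$ and, for some $K$, the series $T^Ky_1,\dots,T^Ky_m$. Then $y_1,\dots,y_m$ are algebraic over $\Frac\cH$.
\end{lemma}

\begin{proof}
The field $\F_0=\F\cap\Frac\cH$ is $\Gamma$-stable. Hence $\Gamma$ acts on the space $V$ of K\"ahler differentials of $\F$ over $\F_0$, by $\sigma_\gamma(f\,\drm f')=\sigma_\gamma(f)\,\drm\sigma_\gamma(f')$. In $V$ we have $T^K\drm y_i=\drm(T^Ky_i)=0$, and $P(y)=0$ gives $\sum b_i\,\drm y_i=0$. By Lemma~\ref{lem:b} and Proposition~\ref{prop:key}, applied to $p^K$, all the $\drm y_i$ vanish. In characteristic zero, this means that the $y_i$ are algebraic over $\F_0$.
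\end{proof}

\medskip
\noindent\emph{Step 2}: For large $K$, formula~\eqref{eq:split} gives
\begin{equation}\label{eq:TK}
T^Ky_i=\sum_{l=0}^LF_l[p^Kg_{i,l}]+\sum_{n\geq0}p(q^n)^Ks_{i,n}z^n,\qquad p(q^n)^Ks_{i,n}=O((n+1)^{L-K}).
\end{equation}
Fix $\kappa$. If $K$ is large enough, the last series is continuous on the closed disk, and Proposition~\ref{prop:tangential}(1) shows that $T^Ky_i\in\cH_\kappa$ for all $i$. By Lemma~\ref{lem:alg}, the $y_i$ are algebraic over $\Frac\cH_\kappa$. This field is $\Gamma$-stable, so $T^Ky_i$ is algebraic over $\Frac\cH_\kappa$ for \emph{all} $K$ and \emph{all} $\kappa$.

Suppose that $g_{i,l}\neq0$ for some $i$ and $l$, and take $l$ maximal for this $i$. For large $K$, the coefficients of $T^Ky_i-F_l[p^Kg_{i,l}]$ are $O((n+1)^{l-1})$ by~\eqref{eq:TK}. As $g_{i,l}$ has at least two pieces, this contradicts Proposition~\ref{prop:tangential}(2). Therefore all the $g_{i,l}$ are zero, and $y_{i,n}=0$ for $n\notin E$. We will use the sparseness of $E$ in the following form.

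\begin{lemma}\label{lem:sparse}
If $n_j\to+\infty$, only finitely many $t\in\Z$ satisfy $n_j+t\in E$ for all large $j$.
\end{lemma}

\begin{proof}
Let $\xi\in\T$ be a limit point of $(q^{n_j})$. Every such $t$ is a zero of the non-zero non-degenerate power sum $t\mapsto p(q^t\xi)$, and Theorem~\ref{thm:SML} applies.
\end{proof}

\medskip
\noindent\emph{Step 3}: We fix $i$ and $J\geq0$, and prove that the coefficients $w_n=n^Jy_{i,n}$ of $w=\delta^Jy_i$ are bounded. Let $\mathcal A_j$ be the ring of series $\sum f_nz^n\in\C[[z]]$ with $\sum(n+1)^j|f_n|<\infty$. It is $\Gamma$-stable and contains $\cO$. By~\eqref{eq:TK} and Lemma~\ref{lem:alg}, $y_i$ is algebraic over $\Frac\mathcal A_J$. If $f$ is algebraic over $\Frac\mathcal A_j$ with $j\geq1$, then differentiating an equation of least degree shows that $\delta f$ is algebraic over $\Frac\mathcal A_{j-1}$. So $w$ satisfies a non-trivial polynomial equation over $\mathcal A_0$. Its coefficients are continuous on the closed disk, and the leading one is non-zero at some point of $\mathbb S^1$ by the maximum principle. Consequently there is an open arc $I\subset\mathbb S^1$ such that $w(\rho\omega)$ is bounded for $0\leq\rho<1$ and $\omega\in I$.

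Let $\psi(\omega)=\sum\psi_n\omega^n$ be a non-zero smooth function supported in $I$. The Fourier coefficients of $\psi(\omega)w(\rho\omega)$ are uniformly bounded:
\begin{equation}\label{eq:conv}
\sum_{t\geq0}\psi_{n-t}w_t\rho^t=O(1)\qquad(n\in\Z,\ 0<\rho<1).
\end{equation}
Suppose that $(w_n)$ is unbounded. Let $\rho_j\to1^-$, and let $M_j=\max_n|w_n|\rho_j^n$ be attained at $n_j$. Then $M_j\to\infty$ and $n_j\to\infty$. Along a subsequence, the limit
$$c(t)=\lim_jM_j^{-1}w_{n_j+t}\,\rho_j^{n_j+t}$$
exists for all $t\in\Z$. We have $|c(0)|=1$, and $c$ has finite support by Lemma~\ref{lem:sparse}. Replace $n$ by $n_j+n$ in~\eqref{eq:conv} and divide by $M_j$. Dominated convergence gives $\sum_t\psi_{n-t}c(t)=0$ for all $n$. So the product of $\psi$ with the non-zero Laurent polynomial $\sum_tc(t)\omega^t$ is zero, which is impossible.

\medskip
\noindent\emph{Step 4}: By Step~3, we can choose $\varepsilon>0$ such that the numbers
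$$\alpha_n=\varepsilon(n+1)^2\max_i|y_{i,n}|\qquad(n\geq1)$$
are at most $1/2$, and they tend to $0$. On the other hand, for large $n$ the coefficient $y_{1,n}$ is the value at $n$ of one of finitely many algebraic power sums with roots in $\Gamma$. Since $y_1$ is not a polynomial, Theorem~\ref{thm:growth} shows that, for each $0<\rho<1$, we have $\alpha_n\geq\rho^n$ for infinitely many $n$. For $n\geq0$ define
$$W(n)=\max\{\alpha_{t_1}\cdots\alpha_{t_s}:s\geq0,\ t_1,\dots,t_s\geq1,\ t_1+\dots+t_s\geq n\}.$$
The maximum exists and is positive, since some $\alpha_t$ is positive and only finitely many tuples have a product above a given positive number.

\begin{lemma}\label{lem:W}
The function $W$ is non-increasing and satisfies $W(n)W(n')\leq W(n+n')$. We have $\rho^n=O(W(n))$ for each $0<\rho<1$. Finally $W(n)\geq\alpha_n$ for $n\geq1$, with equality for infinitely many $n$.
\end{lemma}

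\begin{proof}
The first sentence and the inequality $W(n)\geq\alpha_n$ are immediate. If $\alpha_t\geq\rho^t$, then $W(n)\geq\alpha_t^{\lceil n/t\rceil}\geq\rho^{n+t}$. Each entry $t$ of a tuple realizing $W(n)$ satisfies $W(t)=\alpha_t$, for otherwise we could replace it by a tuple realizing $W(t)$. If this equality held only for $t\leq t_*$, we would get $W(n)\leq2^{-n/t_*}$, against the lower bound just proved.
\end{proof}

Let $\mathcal B$ be the set of series whose $n$-th coefficient is $O(W(n)(n+1)^{-2})$. Since
$$\sum_{a=0}^n(a+1)^{-2}(n-a+1)^{-2}=O((n+1)^{-2}),$$
Lemma~\ref{lem:W} shows that $\mathcal B$ is a ring containing $\cO$ and the $y_i$. It therefore contains $b_i=\sum_ab_{i,a}z^a$. Applying $\delta$ to $P(y)=0$, and using $\delta\cO\subset\cO$, we find that $\sum_ib_i\,\delta y_i\in\mathcal B$. With $w_{i,n}=ny_{i,n}$, this reads
\begin{equation}\label{eq:lin}
\sum_i\sum_{a=0}^nb_{i,a}w_{i,n-a}=O\Bigl(\frac{W(n)}{(n+1)^2}\Bigr),\qquad\text{while}\qquad w_{i,n}=O\Bigl(\frac{W(n)}{n+1}\Bigr).
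\end{equation}
Choose $n_j\to\infty$ with $W(n_j)=\alpha_{n_j}$. For fixed $t\in\Z$ we have $W(n_j+t)\leq W(n_j)/W(|t|)$. Hence, along a subsequence, the finite limits
$$c_i(t)=\lim_j\frac{n_j}{W(n_j)}\,w_{i,n_j+t}$$
exist for all $i$ and $t$. We have $\max_i|c_i(0)|=1/\varepsilon$, and each $c_i$ has finite support by Lemma~\ref{lem:sparse}.

Fix $t$, take $n=n_j+t$ in the first estimate of~\eqref{eq:lin}, and multiply by $n_j/W(n_j)$. The right-hand side tends to $0$. Since $W(a)W(n-a)\leq W(n)$, the term of index $a$ on the left is
$$O\Bigl(\frac n{(a+1)^2(n-a+1)}\Bigr).$$
The terms with $a>n/2$ thus contribute $O((\log n)/n)$ in total, and the others are $O((a+1)^{-2})$. Dominated convergence yields $\sum_i\sum_{a\geq0}b_{i,a}c_i(t-a)=0$ for every $t\in\Z$. In other words,
$$\sum_ib_i(z)\sum_tc_i(t)z^t=0.$$
So the $b_i$ are linearly dependent over $\C(z)$, hence over $\Qb(z)$. This contradicts Lemma~\ref{lem:b}, and Proposition~\ref{prop:unit} is proved. \qed

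\subsection{The general case}

Let $y_1,\dots,y_m$ be as in Theorem~\ref{thm:B}. It suffices to find a finite family $\mathcal F\subset\F$, algebraically independent over $\Qb(z)$, such that each $y_i$ lies in the $\Qb(z)$-span of $1$ and $\mathcal F$. Indeed, the $y_i$ are then affine forms in independent variables, and their linear parts are linearly independent.

Write the $y_i$ in terms of finitely many series~\eqref{eq:gen}. Let $H$ be the group generated by the algebraic numbers $\chi/|\chi|$, where $\chi$ runs over the roots of all the power sums involved, and let $Q$ be the order of its torsion subgroup. The $Q$-th powers of the elements of $H$ form a free abelian group. We take it as $\Gamma$, unless it is trivial, in which case we take the group generated by $(3+4\irm)/5$. Split each series according to the residue of $n$ modulo $Q$, and group the roots of the power sums $u(Qn+j)$ by their modulus $\lambda$. This gives
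$$y_i(z)=\sum_{j=0}^{Q-1}\sum_\lambda z^j\,y_{i,j,\lambda}(\lambda z^Q),\qquad y_{i,j,\lambda}\in\cS_\Gamma,$$
where $\lambda$ runs over a finite set of positive algebraic numbers.

For each $\lambda$, choose among the $y_{i,j,\lambda}$ a maximal family $\mathcal F_\lambda$ which, together with $1$, is linearly independent over $\Qb(z)$. If $\lambda'<\lambda$ and $f\in\mathcal F_{\lambda'}$, then $f(\lambda'z/\lambda)\in\cO$. By Proposition~\ref{prop:unit} and the substitution $z\mapsto\lambda z$, the series $f(\lambda z)$ with $f\in\mathcal F_\lambda$ are algebraically independent over the field generated over $\Qb(z)$ by the $f(\lambda'z)$ with $\lambda'<\lambda$ and $f\in\mathcal F_{\lambda'}$. So all these series together are algebraically independent over $\Qb(z)$. It follows that the series $f(\lambda z^Q)$, for all $\lambda$ and $f\in\mathcal F_\lambda$, are algebraically independent over $\Qb(z^Q)$, hence over its finite extension $\Qb(z)$. They form the required family $\mathcal F$. \qed

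\section{Proof of Theorem~\ref{thm:A} and the corollaries}\label{sec:A}

\subsection{Proof of Theorem~\ref{thm:A}}

By Proposition~\ref{prop:inS}, it is enough to prove the second assertion of the theorem for an arbitrary series $y=\sum a_nz^n\in\cS$ that is not rational. We may work with the series $(\delta^jy)(c_iz)$, which are obtained from the $y^{(j)}(c_iz)$ by an invertible triangular substitution over $\C(z)$. We first exclude linear relations.

\begin{lemma}\label{lem:linear}
The series $1$ and $(\delta^jy)(c_iz)$, for $1\leq i\leq s$ and $j\geq0$, are linearly independent over $\C(z)$.
\end{lemma}

\begin{proof}
Clearing denominators in a non-trivial relation and comparing coefficients, we obtain
\begin{equation}\label{eq:rec}
\sum_{t=0}^e\pi_t(n)a_{n+t}=0\quad\text{for all large }n,
\end{equation}
where the $\pi_t$ are power sums with roots among the $c_i$, and $\pi_e\neq0$. By Theorem~\ref{thm:SML}, $\pi_e(n)\neq0$ for large $n$. Since $y\in\cS$, there are power sums $u_1,\dots,u_M$ and indices $\iota(n)\in\{1,\dots,M\}$ with $a_n=u_{\iota(n)}(n)$ for large $n$. Again by Theorem~\ref{thm:SML}, there is $Q\geq1$ such that, for large $n$, the vanishing of each of the finitely many power sums $\sum_t\pi_t(n)u_{\iota_t}(n+t)$, with $\iota_0,\dots,\iota_e\in\{1,\dots,M\}$, depends only on $n$ modulo $Q$.

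Choose large integers $n_1<n_2$, congruent modulo $Q$, with $\iota(n_1+t)=\iota(n_2+t)$ for $0\leq t\leq e$. There is a sequence $\iota'$ of period $n_2-n_1$ that agrees with $\iota$ on $[n_1,n_2+e]$. The sequence $a'_n=u_{\iota'(n)}(n)$ satisfies~\eqref{eq:rec} for $n_1\leq n<n_2$, and so for all $n\geq n_1$ by the choice of $Q$. It has the same initial values as $(a_n)_{n\geq n_1}$. Hence $a_n=a'_n$ for $n\geq n_1$. As $\iota'$ is periodic, $y$ is rational, a contradiction.
\end{proof}

If the $c_i$ are algebraic, the series $(\delta^jy)(c_iz)$ lie in $\cS$, and the result follows from Lemma~\ref{lem:linear} and Theorem~\ref{thm:B}. The case $s=1$, $c_1=1$ is the dichotomy.

For arbitrary $c_i$, suppose that there is a non-trivial polynomial relation over $\C$ between $z$ and these series. The numbers $c_i^{\pm1}$, the non-zero coefficients of the relation and their inverses generate the coordinate ring of an irreducible affine variety $Y$ over $\Qb$. Each quotient $c_i/c_{i'}$ with $i\neq i'$ is either a constant which is not a root of unity, or a non-constant function on $Y$. The non-constant ones have modulus different from $1$ on a non-empty open subset, for the complex topology, of the smooth locus of $Y(\C)$. This subset contains a point of $Y(\Qb)$. Evaluating the relation there, coefficient by coefficient, contradicts the algebraic case. \qed

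\subsection{Proof of Corollaries~\ref{cor:C} and~\ref{cor:D}}

Let $\Delta_f$ and $\Delta_\varphi$ be the generating series of the degrees of the iterates of $f_\mu$ and $\varphi_\mu$. By~\cite[Proposition~2.8]{BDJ}, in the form recalled in~\cite[Section~1]{Nguyen}, we have $(1+\Delta_f)(2-\Delta_\varphi)=2$. Hence the two series generate the same differential field. The map $\varphi_\mu$ satisfies~\eqref{eq:N} with $d=2$ and $k=1$, so Corollary~\ref{cor:C} follows from Theorem~\ref{thm:A}.

For Corollary~\ref{cor:D}, put $\Delta_\ell=\Delta_{k,\varphi^\ell,D}$. We have $\lambda_k>1$: otherwise $|\det A|\geq1$ would force all the eigenvalues to have modulus $1$, and they would be roots of unity by Kronecker's theorem. Each $\varphi^\ell$ satisfies~\eqref{eq:N}, so $|z|=\lambda_k^{-\ell}$ is a natural boundary of $\Delta_\ell$ by~\cite[Theorem~A]{Nguyen}. If the corollary fails, Theorem~\ref{thm:B} gives linear differential operators $\mathcal L_1,\dots,\mathcal L_s$ with polynomial coefficients such that $\mathcal L_s\neq0$ and $\sum_\ell\mathcal L_\ell\Delta_\ell\in\C[z]$. Then $\mathcal L_s\Delta_s$ is holomorphic in a disk of radius greater than $\lambda_k^{-s}$. By the existence theorem for linear differential equations, $\Delta_s$ extends across every point of the circle $|z|=\lambda_k^{-s}$ at which the leading coefficient of $\mathcal L_s$ does not vanish. This is a contradiction. \qed

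\end{document}
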